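\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmi}{Theorem}
\newtheorem*{cori}{Corollary}

\title{On the fluctuations of the topology of random lemniscates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be the number of components of the lemniscate $\{|p/q|=1\}$, where $p$ and $q$ are independent complex Kostlan polynomials of degree $n$. Lerario and Lundberg showed that $\EE N$ has order $n$, and Kabluchko and Wigman showed that $\EE N/n$ has a limit $\kappa$.

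We prove that $\Var N\sim\sigma^2n$ with $\sigma>0$, and that $N$ obeys a \emph{local central limit theorem} with error $O(n^{-1}\log^Cn)$. The Berry--Esseen bound that we obtain is optimal up to a power of $\log n$. We also prove that $N$ has \emph{sub-Gaussian tails} at every scale, and that $\EE N=\kappa n+O(n^{2/3}\log^Cn)$.
\end{abstract}

\maketitle

\section{Introduction}

The average number of components of a random rational lemniscate is known to first order. This paper determines how the number of components is distributed around that average.

\subsection{Random lemniscates}
Let $\xi_k,\xi_k'$ be independent standard complex Gaussians, and set
\[
p(z)=\sum_{k=0}^n\xi_k\binom nk^{1/2}z^k,\qquad q(z)=\sum_{k=0}^n\xi'_k\binom nk^{1/2}z^k .
\]
Almost surely the lemniscate $\Gamma=\{z\in\hat\C:|p(z)/q(z)|=1\}$ consists of $N=b_0(\Gamma)$ disjoint circles, with $1\le N\le n$. Lerario and Lundberg \cite{LL} introduced this model and proved that $\EE N$ has order $n$. Kabluchko and Wigman \cite{KW} proved that $\EE N/n$ converges, together with a law of large numbers for the planar scaling limit. To our knowledge, the order of the variance and the limit law of $N$ have remained open. Other models of random lemniscates are treated in \cite{LR,GRS}.

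\subsection{The limit law}
Our main result gives the individual probabilities.

\begin{thmi}
Let $v=\Var N$. There is an absolute constant $C$ such that, uniformly in the integer $k$,
\[
\PP\{N=k\}=\frac1{\sqrt{2\pi v}}\exp\Big(-\frac{(k-\EE N)^2}{2v}\Big)+O\Big(\frac{\log^Cn}{n}\Big).
\]
The Kolmogorov distance from $(N-\EE N)/\sqrt v$ to a standard Gaussian is $O(n^{-1/2}\log^Cn)$.
\end{thmi}

The second bound is optimal up to the logarithmic factor, because an integer-valued variable with variance $O(n)$ has an atom of mass at least $cn^{-1/2}$.

The proof views $N$ as the number of cycles of a permutation: as $\theta$ runs around the circle, the $n$ zeros of $p-e^{\ii\theta}q$ sweep out $\Gamma$ and are permuted. Each step of this permutation is essentially a local function of a white noise. The cycles can be long, however, and we have no crossing estimates to control them.

We use two facts instead, which we describe here ignoring logarithms. There are $O(n/m)$ cycles of length about $m$, and each of them can be found by inspecting about $m$ pieces of the noise. Revealing those pieces moves the conditional mean of $N$ by about $\sqrt m$. So these cycles contribute at most $(n/m)\sqrt m$ to the variance. A second exploration, run inside the first, shows that they contribute at most $(n/m)\,m$ to the error in Stein's method. This is the same at every dyadic scale, and it is the size of the error for a sum of $n$ independent variables.

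\subsection{The average and the variance}
\begin{thmi}
There are constants $0<\kappa<1$ and $\sigma>0$ such that
\[
\EE N=\kappa n+O(n^{2/3}\log^Cn),\qquad \Var N=\sigma^2n+O(n^{12/13}\log^Cn).
\]
\end{thmi}
Here $\kappa$ is necessarily the limit found in \cite{KW}.

\subsection{Concentration}
\begin{thmi}
There is $c>0$ such that $\PP\{|N-\EE N|\ge t\}\le2e^{-ct^2/n}$ for all $n$ and all $t\geq 0$.
\end{thmi}
The last two theorems have the following immediate consequence.
\begin{cori}
The probability that $\Gamma$ is connected, and the probability that it has the maximal number $n$ of components, are both $O(e^{-cn})$. Moreover $N/n\to\kappa$ almost surely, however the different degrees are coupled.
\end{cori}

\subsection{Gaussian fields and percolation}
The closest earlier results concern real Gaussian fields, and do not apply to $|p|^2-|q|^2$. Nazarov and Sodin \cite{NS09} proved exponential concentration for the number of nodal components of spherical harmonics. In \cite{NS16} they point to small components as the obstacle for other ensembles. Beliaev, McAuley and Muirhead \cite{BMM} proved a central limit theorem for component counts by resampling white noise. McAuley \cite{McA} obtained superpolynomial concentration. At the critical level in the plane he also obtained a Kolmogorov bound with an unspecified positive exponent, assuming polynomial decay of arm events.

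Several of our tools are adapted from other work. Stability under perturbation is the central idea of \cite{NS09}, and we decompose the noise as in \cite{BMM}. Fluctuation bounds along the exploration of a cluster go back to \cite{AKN,GGR}, and \eqref{eq:tree} below is in the spirit of the decision tree inequality of \cite{OS}. We use Stein's method in Tikhomirov's form \cite{Tik}, and a coupling due to Marton \cite{Mar}. Penrose and Peres \cite{PP} derived local limit theorems by extracting a binomial summand, and independent local flips of a nodal set appear in \cite{NS20}. Our flips are built by the barrier method, as in \cite{NS09,LL}.

\subsection{Related problems}
Our error term for $\EE N$ is larger than $\sqrt n$. We therefore do \emph{not} prove that $\EE N$ can be replaced by $\kappa n$ in the limit law, although we expect that it can. We also leave open the removal of the logarithms, and the values of $\kappa$ and $\sigma$.

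\subsection{Structure of the paper}
Section \ref{sec:prelim} contains the stability lemma and the local estimates. Concentration is proved in Section \ref{sec:conc} and the limit law in Section \ref{sec:llt}. The average and the variance are treated in Section \ref{sec:moments}.

\section{Preliminaries}\label{sec:prelim}
Throughout, $n$ is large and $L=\log^2n$. The letters $c,C$ denote positive absolute constants that may change from line to line, and $a\lesssim b$ means $a\le Cb$. For a random variable $Y$ we write $\ul Y=Y-\EE Y$.

\subsection{Charts and cells}
Replacing $z$ by $z/\sqrt n$ does not change $N$. So let $\cP$ be the space of polynomials of degree at most $n$, with orthonormal basis $\binom nk^{1/2}n^{-k/2}z^k$, and let $F=(p,q)$ be a standard complex Gaussian vector in $\cP^2$.

We regard polynomials as sections of $\mathcal O(n)$ over the sphere $S$ with metric $|dz|/(1+|z|^2/n)$. The area of $S$ is $\pi n$; we write $d$ for its distance and $B(x,r)$ for its balls. The \emph{length} of $P$ at the point $x$ with coordinate $z$ is $|P|_x=|P(z)|(1+|z|^2/n)^{-n/2}$.

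The group $SU(2)$ acts isometrically on $S$ and unitarily on $\cP$, compatibly with lengths. Moving $x$ to $0$ gives a \emph{chart at $x$}, in which the elements of $\cP$ are again polynomials and $F$ has the same law. Let $k_x\in\cP$ be the element that equals $1$ in this chart. Then $|P|_x=|\langle P,k_x\rangle|$, and
\begin{equation}\label{eq:kernel}
|k_x|_y=\cos^n\frac{d(x,y)}{\sqrt n}\le e^{-d(x,y)^2/2},\qquad
\mathrm{Id}=\frac{n+1}{\pi n}\int_S\langle\,\cdot\,,k_y\rangle k_y\,dA(y).
\end{equation}

Fix a maximal $1$-separated set $x_1,\dots,x_J$ in $S$, so that $J\asymp n$. Let $Q_j$ be the closed Voronoi cells, and put $d_{ij}=d(x_i,x_j)$. Let $T_j$ be the part of the integral in \eqref{eq:kernel} taken over $Q_j$. We realize $F$ as
\[
F=X_1+\dots+X_J,
\]
where the $X_j$ are independent centered complex Gaussian vectors with covariances $T_j\oplus T_j$. We write $X=(X_1,\dots,X_J)$.

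Let $D_j(r)$ be the disk $|z|\le r$ in the chart at $x_j$, so that $Q_j\subset D_j(2)$. For a pair $G=(G_1,G_2)$ of $C^1$ sections, put $G_\theta=G_1-e^{\ii\theta}G_2$. Working in the chart at $x_j$, define
\[
M_j(G)=\max_{D_j(8)}\big(|G|+|\nabla G|\big),\qquad
m_j(F)=\min_{\theta\in\R,\ z\in D_j(4)}\big(|F_\theta(z)|+|F_\theta'(z)|\big).
\]
For $G\in\cP^2$, Cauchy's estimates bound $M_j(G)$ by a constant times the maximal length of $G$ on $B(x_j,9)$. Also $|m_j(F+G)-m_j(F)|\le2M_j(G)$.

\subsection{The lemniscate as a permutation}
Call $F\in\cP^2$ \emph{regular} if every $F_\theta$ has $n$ simple zeros on $S$. The zeros of $F_0$ are the \emph{marked points}. Following one of them for $0\le\theta\le2\pi$ gives an \emph{arc}, which ends at a marked point. This defines a permutation of the marked points. We write $\gamma(z)$ for the cycle through $z$, $|\gamma|$ for the length of a cycle, and $N(F)$ for the number of cycles.

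If $p$ and $q$ have no common zero, this is the monodromy of the covering $p/q:\Gamma\to S^1$, and so $N(F)=b_0(\Gamma)$. Let $K_j=K_j(F)$ be the number of arcs meeting $Q_j$.

\begin{lemma}\label{lem:stable}
Let $F$ be regular and let $G$ be a pair of $C^1$ sections. Call $Q_j$ \emph{calm} if $M_j(G)\le m_j(F)/10$.
\begin{enumerate}
\item[(a)] If $Q_j$ is calm, any zero of $F_\theta+s_0G_\theta$ in $D_j(3)$, with $s_0\in[0,1]$, continues uniquely to a path of nondegenerate zeros of $F_\theta+sG_\theta$, $s\in[0,1]$. This path has length at most $3M_j(G)/m_j(F)$.
\item[(b)] An arc of $F$ that meets only calm cells deforms in this way into an arc of $F+G$; we say that it \emph{persists}. Distinct persisting arcs remain distinct. Two of them are consecutive after the deformation if and only if they were consecutive before.
\item[(c)] If $F+G\in\cP^2$ is regular, then $|N(F+G)-N(F)|\le\sum_{Q_j\text{ not calm}}K_j(F)$.
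\end{enumerate}
\end{lemma}
\begin{proof}
At a zero of $F_\theta+sG_\theta$ in $D_j(4)$ we have $|F_\theta|\le2|G|$. Hence the least singular value of the differential is at least $m_j(F)-2M_j(G)\ge\frac45m_j(F)$. The zero therefore moves with speed at most $3M_j(G)/m_j(F)<1$, which proves (a). The continuation depends continuously on $\theta$ and is unique in both directions, which proves (b).

For (c), suppose that $K$ arcs meet cells that are not calm. By (b), the cycles of $F$ made of the other $n-K$ arcs correspond bijectively to the cycles of $F+G$ made of their deformations. Both $F$ and $F+G$ have exactly $n$ arcs, so each has at most $K$ further cycles.
\end{proof}

The bound in (c) counts only arcs of $F$. This is what allows us to control small components created by an arbitrary perturbation.

\subsection{Local estimates}
Put $\omega_i(G)=\max_je^{d_{ij}^2/4}M_j(G)$ and $\omega_i=\omega_i(X_i)$. The $\omega_i$ are independent, and for every set $I$ of indices
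\begin{equation}\label{eq:decay}
M_j\Big(\sum_{i\in I}X_i\Big)\le\sum_{i\in I}\omega_ie^{-d_{ij}^2/4}.
\end{equation}

\begin{lemma}\label{lem:local}
Let $\cA$ be a set of indices and let $0<\delta\le1\le M$.
\begin{enumerate}
\item[(a)] $\EE e^{c\omega_i^2}\le2$, and $\PP\{M_j(F)\ge M\text{ for all }j\in\cA\}\le(Ce^{-cM^2})^{|\cA|}$.
\item[(b)] There is an absolute constant $d_0$ such that, if the points $x_j$, $j\in\cA$, are $d_0$-separated, then for every fixed $H\in\cP^2$
\[
\PP\{m_j(F+H)\le\delta\text{ and }M_j(F+H)\le M\text{ for all }j\in\cA\}\le(CM^3\delta)^{|\cA|}.
\]
In particular $\PP\{m_j(F)\le\delta\}\lesssim\delta^{1/2}$, and $F$ is almost surely regular.
\item[(c)] $\PP\{K_j\ge u\}\lesssim e^{-cu}$ for $u\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{eq:kernel}, $\EE|X_i|_y^2\lesssim\exp(-(d(x_i,y)-1)_+^2)$. The mean value inequality gives
\[
\omega_i^2\lesssim\sum_je^{d_{ij}^2/2}\int_{D_j(9)}|X_i|_y^2\,dA(y).
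\]
The right side is a nonnegative Gaussian quadratic form with bounded mean. This proves the first claim.

By \eqref{eq:decay} and Cauchy--Schwarz, $\sum_{j\in\cA}M_j(F)^2\lesssim\sum_iu_i\omega_i^2$, where $u_i=\sum_{j\in\cA}e^{-d_{ij}^2/4}$. Since $u_i\lesssim1$ and $\sum_iu_i\lesssim|\cA|$, independence and Jensen's inequality give $\EE\exp(c\sum_{j\in\cA}M_j(F)^2)\le C^{|\cA|}$. The second claim follows.

(b) Take a $(\delta/M)$-net of $D_j(4)\times[0,2\pi]$ with $O(M^3\delta^{-3})$ points. On the event in question, each $j\in\cA$ has a net point $(z_j,\theta_j)$ at which $(F+H)_{\theta_j}$ and its derivative are $O(\delta)$.

For a fixed choice of net points, consider the covariance matrix of these $2|\cA|$ complex Gaussians. Its diagonal $2\times2$ blocks are uniformly positive definite, as one sees from the basis elements $1$ and $z$ alone. Its other blocks are $O(e^{-d_{ij}^2/4})$, by \eqref{eq:kernel} and Cauchy's estimates. For large $d_0$ the matrix is thus at least $c\,\mathrm{Id}$, and the joint density is at most $C^{|\cA|}$. Each choice therefore has probability at most $(C\delta^4)^{|\cA|}$, and we sum over the choices. For the last claim take $M=\delta^{-1/6}$ and use (a).

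(c) An arc meeting $Q_j$ either starts in $D_j(4)$ or meets the circle $|z|=4$. Almost surely each point of $\Gamma$ lies on at most two arcs. The points of $\Gamma$ on the circle are zeros of
\[
g(z)=p(z)\overline{p(16/\bar z)}-q(z)\overline{q(16/\bar z)},
\]
which is holomorphic and bounded by $M_j(F)^2$ on $2<|z|<8$. Also $|F_0(4)|\ge|g(4)|/(2M_j(F))$. Apply the Poisson--Jensen formula with base point $4$, to $g$ on this annulus and to $F_0$ on $D_j(8)$. It gives $K_j\lesssim\log(CM_j(F)^2/|g(4)|)$. Finally, $g(4)=|p(4)|^2-|q(4)|^2$ has a bounded density.
\end{proof}

\subsection{The typical event}
Let $\cE$ be the set of those $X$ for which:
\begin{enumerate}
\item[(E1)] $\omega_j\le L$, $K_j\le L$ and $m_j(F)\ge n^{-100}$ for every $j$;
\item[(E2)] no marked point is within $n^{-100}$ of the boundary of a cell;
\item[(E3)] every arc has diameter at most $L$.
\end{enumerate}
On $\cE$ we have $M_j(F)\lesssim L$. By Taylor's formula, the marked points are then $n^{-101}$-separated.

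\begin{lemma}\label{lem:typical}
$\PP\{X\notin\cE\}\lesssim n^{-49}$.
\end{lemma}
\begin{proof}
For (E1) use Lemma \ref{lem:local}. For (E2), the marked points have uniform intensity by invariance, and the cells have total perimeter $O(n)$.

For (E3), fix constants $M$ and $\delta$, and call $Q_j$ \emph{tame} if $M_j(F)<M$ and $m_j(F)>\delta$. In $D_j(4)$ an arc has speed $|dz/d\theta|=|q|/|F_\theta'|$, which is at most $M/\delta$ if $Q_j$ is tame. An arc of diameter more than $L$ that meets a tame $Q_j$ thus spends time at least $\delta/M$ in $D_j(3)$. These disks have bounded overlap, so the arc meets only $O(M/\delta)$ tame cells.

Such an arc meets every cell of some connected family of $h=\lceil cL\rceil$ cells. There are at most $CnC^h$ such families. In the family, either $h/3$ cells have $M_j(F)\ge M$, or $h/3$ cells have $M_j(F)<M$ and $m_j(F)\le\delta$. In the second case at least $ch$ of these cells have $d_0$-separated centers. Sum the bounds of Lemma \ref{lem:local}(a),(b) over families and subfamilies, choosing first $M$ large and then $\delta$ small. The total is $O(ne^{-h})$.
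\end{proof}

\section{Concentration: the tails of the number of components}\label{sec:conc}

\begin{thm}\label{thm:conc}
For all $n$ and $t\ge0$ we have $\PP\{|N-\EE N|\ge t\}\le2e^{-ct^2/n}$.
\end{thm}

We use the following form of Marton's coupling \cite{Mar}, and include its proof.

\begin{lemma}\label{lem:marton}
Let $B$ be an event determined by $X$, with probability $e^{-H}>0$. One can couple $X$ with a vector $\tilde X$, distributed as $X$ conditioned on $B$, so that the set $I=\{i:X_i\ne\tilde X_i\}$ satisfies
\[
\EE\sum_{i\in I}\big(U_i(X)+V_i(\tilde X_i)\big)\le\sqrt{2H}\,\Big[\Big(\sum_i\EE U_i(X)^2\Big)^{1/2}+\Big(\sum_i\EE V_i(\tilde X_i)^2\Big)^{1/2}\Big]
\]
for all nonnegative measurable functions $U_i,V_i$.
\end{lemma}
\begin{proof}
Let $\mu_i$ be the law of $X_i$. Let $g_i$ be the density, with respect to $\mu_i$, of the required law of $\tilde X_i$ given $\tilde X_1,\dots,\tilde X_{i-1}$. Sample the pairs $(X_i,\tilde X_i)$ in order, each from the maximal coupling of $\mu_i$ and $g_i\mu_i$.

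Given the past and $X_i$, the event $i\in I$ has probability $(1-g_i(X_i))_+$. Given the past and $\tilde X_i$, it has probability $(1-1/g_i(\tilde X_i))_+$. The variables $X_k$ with $k>i$ are independent of the first $i$ pairs. So the left side equals
\[
\sum_i\EE\big[(1-g_i(X_i))_+U_i(X)+(1-1/g_i(\tilde X_i))_+V_i(\tilde X_i)\big].
\]
Now apply Cauchy--Schwarz and the inequality $(1-g)_+^2+g(1-1/g)_+^2\le2(g\log g-g+1)$. By the chain rule for relative entropy, $\sum_i\EE\int(g_i\log g_i-g_i+1)\,d\mu_i=H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conc}]
Since $N\le n$, we may assume that $n$ is large. Let $B$ be one of the events $\{\pm\ul N\ge t\}$, and suppose that it has probability $e^{-H}>0$. Take the coupling of Lemma \ref{lem:marton}. Put $G=\sum_{i\in I}(\tilde X_i-X_i)$ and $\tilde\omega_i=\omega_i(\tilde X_i)$.

The indicator that $Q_j$ is not calm is at most $(10M_j(G)/m_j(F))^{1/10}$. Hence Lemma \ref{lem:stable}(c) gives
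\[
|N(F+G)-N(F)|\lesssim\sum_{i\in I}R_i\,(\omega_i+\tilde\omega_i)^{1/10}\lesssim\sum_{i\in I}(R_i^2+1+\omega_i+\tilde\omega_i),
\]
where $R_i=\sum_jK_j(F)\,m_j(F)^{-1/10}e^{-d_{ij}^2/40}$ is a function of $X$. By Lemma \ref{lem:local} and H\"older's inequality, $\EE R_i^4\lesssim1$. By Jensen's inequality,
\[
c\sum_i\EE\tilde\omega_i^2\le\log\EE\big[e^{c\sum_i\omega_i^2}\,\big|\,B\big]\le J\log2+H.
\]
Lemma \ref{lem:marton} now gives $t\le|\EE[N\mid B]-\EE N|\lesssim\sqrt{H(n+H)}$. Since also $t\le n$, it follows that $H\ge ct^2/n$.
\end{proof}

\section{Fluctuations: the limit law}\label{sec:llt}

\begin{thm}\label{thm:llt}
Let $v=\Var N$, and let $\mathcal N$ be a standard real Gaussian. Then
\begin{gather*}
\sup_{k\in\mathbb Z}\Big|\PP\{N=k\}-\frac{e^{-(k-\EE N)^2/(2v)}}{\sqrt{2\pi v}}\Big|\lesssim\frac{L^C}{n},\\
\sup_{x\in\R}\big|\PP\{\ul N\le x\sqrt v\}-\PP\{\mathcal N\le x\}\big|\lesssim\frac{L^C}{\sqrt n}.
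\end{gather*}
\end{thm}

The proof estimates $\EE e^{\ii t\ul N}$ in two ranges. Small frequencies are handled by exploring the cycles, and large ones by local modifications of $\Gamma$.

\subsection{Exploring the cycles}
A \emph{decision tree} queries distinct variables $X_{i_1},X_{i_2},\dots$, each index being a measurable function of the earlier answers. Its \emph{depth} is the maximal number of queries. Let $\cF_r$ be the $\sigma$-field generated by the first $r$ answers.

Let $X'$ be an independent copy of $X$, and let $X^{(i)}$ be $X$ with $X_i$ replaced by $X_i'$. For a bounded function $Z$ of $X$, put $\Delta_iZ=Z(X)-Z(X^{(i)})$. Given $\cF_{r-1}$, the variables not yet queried are independent and have their original laws. Therefore
\begin{equation}\label{eq:incr}
\EE[Z\mid\cF_r]-\EE[Z\mid\cF_{r-1}]=\EE[\Delta_{i_r}Z\mid\cF_r].
\end{equation}
These increments are orthogonal. So a tree of depth $K$ satisfies
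\begin{equation}\label{eq:tree}
\big\|\EE[Z\mid\cF_K]-\EE Z\big\|_2\le\sqrt K\,\big\|\max_i|\Delta_iZ|\big\|_2 .
\end{equation}
By conditioning, \eqref{eq:tree} also holds for a tree that is given an auxiliary variable, independent of $X$, at the start.

Let $\cY(m)$ be the class of statistics $Y=\sum_\gamma f(|\gamma|)$, summed over the cycles, with $f$ real, $|f|\le1$, and $f(k)=0$ for $k>m$.

\begin{lemma}\label{lem:explore}
Let $m\ge1$ be an integer.
\begin{enumerate}
\item[(a)] For each $j$ there is a tree of depth $O(mL^3)$, querying only variables $X_i$ with $d_{ij}\le(m+5)L$, which does the following when $X\in\cE$. It locates the marked points of $Q_j$ within $O(n^{-200})$. It also locates their first $m$ successors, and determines the lengths of their cycles whenever these are at most $m$.
\item[(b)] Let $Y\in\cY(m)$. When $X$ and $X^{(i)}$ lie in $\cE$, we have $|\Delta_iY|\lesssim L^3$, and $\Delta_iY$ is computed by a tree of depth $O(mL^5)$ that is given $X'$.
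\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $y\in S$, let $F^y$ be the sum of the $O(L^2)$ variables $X_i$ with $d(x_i,y)\le4L$. On $\cE$, \eqref{eq:decay} gives $M_k(F^y-F)\le n^{-300}$ whenever $d(x_k,y)\le2L$. By Lemma \ref{lem:stable}, (E1) and (E3), the zeros of $F_0$ and $F_0^y$ near $y$ correspond to each other. So do the arcs issuing from them, with displacement $O(n^{-200})$.

By (E2), $F^{x_j}$ thus gives approximations to the marked points of $Q_j$, of which there are at most $L$. If $y$ approximates a marked point, we approximate its successor by following the arc of $F^y$ from the zero of $F_0^y$ nearest to $y$. Repeat this $m$ times for each starting point. Marked points are $n^{-101}$-separated, so we can recognize when two of the points found coincide. Outside $\cE$, the tree stops if a step fails or if it would exceed the stated limits.

(b) Let $U$ be the union of the cells with $d_{ij}\le3L$. We have $M_j(X_i'-X_i)\le n^{-300}$ when $d_{ij}\ge L$. So every arc starting outside $U$ persists, and by (E2) its endpoints stay in their cells. The same holds with $X$ and $X^{(i)}$ exchanged. The cycles with no marked point in $U$ therefore cancel in $\Delta_iY$. Each configuration has $O(L^3)$ other cycles. Their contribution is found by applying (a) to the $O(L^2)$ cells of $U$.
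\end{proof}

With probability $1-O(n^{-48})$, $X$ and all the $X^{(i)}$ lie in $\cE$. Since $|Y|\le n$, we obtain
\begin{equation}\label{eq:bdd}
\big\|\max_i|\Delta_iY|\big\|_4\lesssim L^3\qquad\text{for every }Y\in\cY(m)\text{ and every }m.
\end{equation}

\subsection{Small frequencies}
For $0\le\ell\le\lceil\log_2n\rceil$, let $A_\ell$ be the number of cycles with $2^{\ell-1}<|\gamma|\le2^\ell$. Put $N_\ell=A_0+\dots+A_\ell$.

\begin{prop}\label{prop:key}
\begin{enumerate}
\item[(a)] For every $m$ and every $Y\in\cY(m)$, we have $|\Cov(A_\ell,Y)|\lesssim2^{-\ell/2}nL^6$.
\item[(b)] Let $\ell\le\ell'$, $Y\in\cY(2^{\ell'})$, $t\in\R$, and $\varphi=\EE e^{\ii t\ul Y}$. Then
\[
\big|\EE[\ul{A_\ell}\,e^{\ii t\ul Y}]-\ii t\varphi\Cov(A_\ell,Y)\big|\lesssim2^{\ell'-\ell}\,t^2nL^{12}.
\]
\end{enumerate}
\end{prop}
\begin{proof}
Write $A_\ell=\sum_jw_j$, where $w_j$ is the sum of $1/|\gamma(z)|$ over the marked points $z\in Q_j$ with $2^{\ell-1}<|\gamma(z)|\le2^\ell$. On $\cE$ we have $0\le w_j\le2^{1-\ell}L$. By Lemma \ref{lem:explore}(a), $w_j$ agrees on $\cE$ with the output of a tree of depth $O(2^\ell L^3)$, and we truncate this output to the same range. Let $\cF$ be generated by all the answers of that tree. For bounded $Z$,
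\begin{equation}\label{eq:wj}
|\EE[w_j\ul Z]|\lesssim2^{-\ell}L\,\big\|\EE[Z\mid\cF]-\EE Z\big\|_2+n^{-48}\|Z\|_\infty .
\end{equation}
For (a), take $Z=Y$, apply \eqref{eq:tree} and \eqref{eq:bdd}, and sum over $j$.

For (b), take $Z=e^{\ii t\ul Y}-1-\ii t\varphi\ul Y$. Then $\|Z\|_\infty\lesssim t^2n^2$, and the quantity to be estimated is $|\sum_j\EE[w_j\ul Z]|$. Let $K=C2^{\ell'}L^5$ bound the depths of all the trees in Lemma \ref{lem:explore} with $m\le2^{\ell'}$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
\Delta_iZ=\ii t\,\Delta_iY\,(e^{\ii t\ul Y}-\varphi)+O\big(t^2(\Delta_iY)^2\big).
\end{equation}

Fix $j$ and a step $r$ of the tree for $w_j$. We build a second tree, which is given $X'$. It makes the first $r$ queries of the tree for $w_j$, and then computes $\Delta_{i_r}Y$ as in Lemma \ref{lem:explore}(b). Its depth is at most $2K$. After truncation, its output $U$ satisfies $|U|\lesssim L^3$, and $U=\Delta_{i_r}Y$ with probability $1-O(n^{-48})$.

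Let $\mathcal G\supset\cF_r$ be generated by $X'$ and the answers of the second tree. Then $U$ is $\mathcal G$-measurable. By \eqref{eq:tree} and \eqref{eq:bdd},
\[
\big\|\EE[U(e^{\ii t\ul Y}-\varphi)\mid\cF_r]\big\|_2\lesssim L^3\big\|\EE[e^{\ii t\ul Y}\mid\mathcal G]-\varphi\big\|_2\lesssim|t|L^6\sqrt K .
\]
Since $|e^{\ii t\ul Y}-\varphi|\lesssim|t|n$, replacing $U$ by $\Delta_{i_r}Y$ changes the left side by $O(|t|n^{-22})$.

By \eqref{eq:taylor} and \eqref{eq:bdd}, each increment \eqref{eq:incr} of $Z$ along the tree for $w_j$ thus has norm $O(t^2L^6\sqrt K)$. There are at most $K$ increments and they are orthogonal. Hence $\|\EE[Z\mid\cF]-\EE Z\|_2\lesssim t^2L^6K$. Insert this in \eqref{eq:wj} and sum over $j$.
\end{proof}

Suppose that $N-Y$ is a combination of the $A_{\ell'}$, $\ell'>\ell$, with coefficients in $[0,1]$. Applying (a) to $(N+Y)/2$ gives
\begin{equation}\label{eq:vartrunc}
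|\Var N-\Var Y|=|\Cov(N-Y,N+Y)|\lesssim2^{-\ell/2}nL^6 .
\end{equation}

\begin{prop}\label{prop:small}
For $|t|\le L^2/\sqrt n$ we have $|\EE e^{\ii t\ul N}-e^{-t^2v/2}|\lesssim|t|^3nL^{33}$.
\end{prop}
\begin{proof}
Choose $\ell_0$ with $L^{20}\le2^{\ell_0}<2L^{20}$. Let $Y_s$ be the piecewise linear path through $0,N_{\ell_0},N_{\ell_0+1},\dots,N$, taking unit time on each segment. Put $\varphi_s=\EE e^{\ii t\ul{Y_s}}$ and $v_s=\Var Y_s$.

On the segment ending at $N_\ell$ we have $Y_s\in\cY(2^\ell)$. The velocity $\dot Y_s$ is $A_\ell$, except on the first segment, where it is $A_0+\dots+A_{\ell_0}$. Proposition \ref{prop:key}(b) therefore gives
\[
\dot\varphi_s=\ii t\,\EE\big[\ul{\dot Y_s}\,e^{\ii t\ul{Y_s}}\big]=-\tfrac12t^2\dot v_s\varphi_s+O(|t|^3nL^{32}).
\]
Integrating the derivative of $\varphi_se^{t^2v_s/2}$, we find
\[
|\EE e^{\ii t\ul N}-e^{-t^2v/2}|\lesssim|t|^3nL^{32}\int e^{t^2(v_s-v)/2}\,ds .
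\]
On the first segment $v_s\le\Var N_{\ell_0}$. So \eqref{eq:vartrunc} gives $v_s-v\le CnL^{-4}$ along the whole path, and the integrand is bounded. There are $O(\log n)$ segments.
\end{proof}

\subsection{Switches}
For $x\in S$, let $U_x$ be the disk $|z|<1$ in the chart at $x$, and put $h_x=(0,k_x)$. Call $G\in\cP^2$ an \emph{$\varepsilon$-switch at $x$} if the following two conditions hold for every $\Phi=G+\zeta h_x+E$, where $|\zeta|\le4$ and $E\in\cP^2$ has length at most $\varepsilon$ on $B(x,2L)$.
\begin{enumerate}
\item[(S1)] Each $\Phi_\theta$ has exactly two zeros in $U_x$, none on $\partial U_x$, and only simple zeros in $B(x,L)\setminus U_x$.
\item[(S2)] If $|\zeta|\le1$ or $|\zeta|\ge3$, the two zeros in $U_x$ are simple for all $\theta$. As $\theta$ runs from $0$ to $2\pi$, they return to themselves in the first case and are exchanged in the second.
\end{enumerate}

\begin{lemma}\label{lem:switch}
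In the chart at $x$, let $F^\circ=F-q(0)h_x$. With probability at least $c$, the pair $F^\circ$ is an $n^{-2}$-switch at $x$.
\end{lemma}
\begin{proof}
Let $\tau$ be a large constant, and take $n$ large in terms of $\tau$. Put $H=(\tau z^2,0)$, so that $\|H\|\le2\tau$. For every Borel set $B$, the Cameron--Martin formula and Cauchy--Schwarz give
\[
\PP\{F+H\in B\}\le e^{\|H\|^2}\PP\{F\in B\}^{1/2}.
\]
It is therefore enough to show that $F^\circ+H$ is an $n^{-2}$-switch with probability at least $c$.

Define $\rho$ by $\rho^2=1.8\log\tau$. Put $d_j=d(x,x_j)$ and $\delta_j=\max(e^{-0.4d_j^2},1/n)$. Call a cell \emph{outer} if it meets $B(x,L)\setminus\{|z|\le\rho\}$. Outer cells have $d_j^2\ge1.79\log\tau$. We also have $|z^2|_y\le d^2\cos^{n-2}(d/\sqrt n)$, where $d=d(x,y)$. Together with \eqref{eq:kernel}, this shows that outer cells satisfy
\begin{equation}\label{eq:outer}
M_j(h_x)\le e^{-0.49d_j^2}\le\tau^{-0.16}\delta_j,\qquad M_j(H)\le\tau e^{-0.49d_j^2}\le\tfrac12\delta_j^{-1/4}.
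\end{equation}
Consider the following conditions:
\begin{enumerate}
\item[(i)] $3/2\le|p(0)|\le5/2$;
\item[(ii)] $F$ has length at most $\tau^{1/20}$ on $\{|z|\le\rho\}$;
\item[(iii)] $m_j(F+H)\ge\delta_j$ for all outer cells.
\end{enumerate}
The first has a fixed positive probability. By Lemma \ref{lem:local}(a), the second fails with probability tending to $0$ as $\tau\to\infty$. By \eqref{eq:outer} and Lemma \ref{lem:local}(a),(b) with $M=\delta_j^{-1/4}$, the third fails with probability $O(\sum_{\text{outer}}\delta_j^{1/4})$, which is also small. So all three hold with probability at least $c$.

Assume that they hold, and let $\Phi=F+H+(\zeta-q(0))h_x+E$. For outer cells, (ii) and \eqref{eq:outer} give $M_j(\Phi-F-H)\le\delta_j/4$. Hence $m_j(\Phi)>0$. For $1\le|z|\le\rho$, the term $\tau z^2$ has length at least $\tau e^{-\rho^2/2}=\tau^{1/10}$, while the rest of $\Phi_\theta$ has length $O(\tau^{1/20})$. There are no zeros in this annulus, and Rouch\'e's theorem gives (S1).

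In the variable $w=\sqrt\tau z$, Cauchy's estimates give
\[
\Phi_\theta=w^2+p(0)-e^{\ii\theta}\zeta+O(\tau^{-0.45}+n^{-2}),\qquad|w|\le4 .
\]
In both cases of (S2) we have $\big||\zeta|-|p(0)|\big|\ge1/2$. The two zeros are then close to $\pm(e^{\ii\theta}\zeta-p(0))^{1/2}$ and are distinct. They are exchanged exactly when $|\zeta|>|p(0)|$.
\end{proof}

\subsection{Large frequencies}
\begin{prop}\label{prop:large}
For $|t|\le\pi$ we have $|\EE e^{\ii tN}|\le e^{-ct^2n/L^2}+O(n^{-49})$. Consequently $v\gtrsim n/L^2$.
\end{prop}
\begin{proof}
Choose at least $cn/L^2$ points $y_a\in S$ that are $10L$-separated. Write $k_a,h_a,U_a$ for $k_{y_a},h_{y_a},U_{y_a}$. Let $G_a$ be the sum of the $X_i$ with $d(x_i,y_a)\le4L$, and let $T^a$ be the sum of the corresponding $T_i$. The $G_a$ are independent. Put
\[
\zeta_a=\langle G_a,h_a\rangle,\qquad u_a=\frac{(0,T^ak_a)}{\langle T^ak_a,k_a\rangle},\qquad G_a^\circ=G_a-\zeta_au_a .
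\]
Then $G_a^\circ$ is independent of $\zeta_a$. By \eqref{eq:kernel},
\[
\|k_a-T^ak_a\|^2\le\langle k_a-T^ak_a,k_a\rangle\lesssim e^{-2L^2}.
\]
So $\zeta_a$ has variance $1-o(1)$, and $\|u_a-h_a\|\lesssim e^{-L^2}$.

On $\cE$, \eqref{eq:decay} shows that $F-G_a$ has length $O(e^{-L^2/2})$ on $B(y_a,2L)$. Hence on that ball $G_a^\circ$ is within $n^{-3}$ of the pair $F^\circ$ formed at $y_a$. By Lemma \ref{lem:switch}, $G_a^\circ$ is an $n^{-3}$-switch at $y_a$ with probability at least $c$.

Call $a$ \emph{active} if this happens and $|\zeta_a|\in[0,1]\cup[3,4]$. Let $\cA$ be the set of active indices. Indices are active independently, each with probability at least $c$. Consider the path
\[
F^s=F-(1-s)\sum_{a\in\cA}\zeta_au_a,\qquad0\le s\le1,
\]
and suppose that $X\in\cE$. For $a\in\cA$, the pair $F^s$ is within $n^{-3}$ of $G_a^\circ+s\zeta_ah_a$ on $B(y_a,2L)$. For every cell that meets the complement of $\bigcup_{a\in\cA}B(y_a,L)$, we have $M_j(F^s-F)\le n^{-300}$.

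By (S1) and (E1), the zeros of $F^s_\theta$ outside the disks $U_a$, $a\in\cA$, stay simple and never reach these disks. The number of cycles that they form is therefore independent of $s$. By (S2), $F^0$ is regular and
\begin{equation}\label{eq:binomial}
N(F)=N(F^0)-\#\{a\in\cA:|\zeta_a|\ge3\}\qquad\text{on }\cE .
\end{equation}

Now condition on $\cA$, on all the $G_a^\circ$, on the $\zeta_a$ with $a\notin\cA$, and on the $X_i$ that enter no $G_a$. This determines $F^0$; set $N(F^0)=0$ if it is not regular. The events $\{|\zeta_a|\ge3\}$, $a\in\cA$, remain independent, with probabilities in $[c,1-c]$. Thus \eqref{eq:binomial} gives
\[
|\EE e^{\ii tN}|\le\EE(1-ct^2)^{|\cA|}+O(n^{-49})\le e^{-ct^2n/L^2}+O(n^{-49}).
\]
For the last claim, take $t=CL/\sqrt n$ and use $|\EE e^{\ii tN}|\ge1-t^2v/2$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:llt}}
Let $\eta(t)=|\EE e^{\ii t\ul N}-e^{-t^2v/2}|$. By Fourier inversion, the first supremum in the theorem is at most
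\[
\int_{-\pi}^\pi\eta(t)\,dt+\int_{|t|>\pi}e^{-t^2v/2}\,dt .
\]
By Esseen's smoothing inequality \cite[Section XVI.3]{Fel}, the second is at most a constant times
\[
\int_{-\pi}^\pi\frac{\eta(t)}{|t|}\,dt+\frac1{\sqrt v}.
\]
For $|t|\le L^2/\sqrt n$, Proposition \ref{prop:small} gives $\eta(t)\lesssim|t|^3nL^{33}$. For $L^2/\sqrt n\le|t|\le\pi$, Proposition \ref{prop:large} gives $\eta(t)\lesssim n^{-49}$. Since $v\gtrsim n/L^2$, the two suprema are $O(L^{41}/n)$ and $O(L^{39}/\sqrt n)$. \qed

\section{Asymptotics: the average and the variance}\label{sec:moments}

\begin{thm}\label{thm:moments}
There are $\kappa\in(0,1)$ and $\sigma>0$ such that
\[
\EE N=\kappa n+O(n^{2/3}L^5),\qquad\Var N=\sigma^2n+O(n^{12/13}L^{12}).
\]
\end{thm}

We compare the degree $n$ with a degree $\tilde n\in[n/2,2n]$. A tilde marks the objects of degree $\tilde n$.

\subsection{Comparison of two degrees}
On $S$ we use the coordinates $u=|z|^2/(1+|z|^2/n)$ and $\phi=\arg z$. The cap $\cC(R)=\{u\le R^2\}$ has area $\pi R^2$. Multiplying a section by $(1+|z|^2/n)^{-n/2}$ expresses it in a unitary frame. For $F$ the result is
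\[
\hat F=\sum_k(\xi_k,\xi_k')\,\beta_k(u)e^{\ii k\phi},\qquad\beta_k(u)^2=\binom nk\Big(\frac un\Big)^k\Big(1-\frac un\Big)^{n-k}.
\]
Build $\tilde F$ from the same infinite sequences $\xi_k,\xi_k'$, and identify points of the two spheres that have the same $(u,\phi)$. Let $G$ be the smooth section whose expression in the unitary frame is
\[
\hat G=\sum_k(\xi_k,\xi_k')\,(\tilde\beta_k(u)-\beta_k(u))e^{\ii k\phi}.
\]
Near $u=0$, the marked points and arcs of $F+G$ are then those of $\tilde F$.

\begin{lemma}\label{lem:couple}
Let $10\le R\le n^{2/5}$ and $\delta=LR^2/n$. With probability $1-O(n^{-49})$, every cell meeting $\cC(3R)$ has $M_j(G)\le\delta$. Each of these cells fails to be calm with probability $O(\delta L^3)$.
\end{lemma}
\begin{proof}
Put $\nu=1/n$ and $g(x)=x/(1-\nu x)$. We have
\[
\beta_k^2=\frac{u^k}{k!}(1-\nu u)^{1/\nu-k}\prod_{a=0}^{k-1}(1-\nu a).
\]
Regard $\nu$ as a continuous variable. For $k,u\le1/(2\nu)$, differentiation gives
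\[
\partial_\nu\log\beta_k^2=\int_0^kg(x)\,dx-\sum_{a=0}^{k-1}g(a)-\int_u^k(g(x)-g(u))\,dx=O\big(k+(k-u)^2\big).
\]
So for $u\lesssim R^2$ we have
\[
|\tilde\beta_k-\beta_k|\lesssim n^{-1}\big(k+(k-u)^2\big)(\beta_k+\tilde\beta_k).
\]
This follows by integration for $k\le n/4$, and it is trivial for $k>n/4$.

In the unitary frame, the $SU(2)$-invariant connection is $d-\ii u\,d\phi$. Hence, in the chart of any of our cells, $|G|+|\nabla G|$ is at most a constant times
\[
|\hat G|+|\sqrt u\,\partial_u\hat G|+|u^{-1/2}(\partial_\phi-\ii u)\hat G| .
\]
The two differential operators multiply $\beta_ke^{\ii k\phi}$ by $(k-u)/(2\sqrt u(1-u/n))$ and by $\ii(k-u)/\sqrt u$, and similarly in degree $\tilde n$. Each of the three Gaussian vectors above therefore has second moment at most
\[
\frac C{n^2}\sum_k\Big(1+\frac{(k-u)^2}u\Big)\big(u+k+(k-u)^2\big)^2(\beta_k^2+\tilde\beta_k^2)\lesssim\frac{(1+u)^2}{n^2}.
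\]
Here we used that the $r$-th absolute central moment of a binomial variable with mean $u$ is $O(u+u^{r/2})$ for $2\le r\le6$.

Thus, at a fixed point, $|G|+|\nabla G|\le\delta/2$ except with probability $O(e^{-cL^2})$. The second derivatives of $G$ in these charts are bounded by a fixed power of $n$, unless some coefficient exceeds $n$ in modulus. A union bound over a polynomially fine net proves the first claim. The second follows from Lemma \ref{lem:local}(a),(b) with $M=L$.
\end{proof}

\subsection{The average}
For $U\subset S$, let $W(U)$ be the sum of $1/|\gamma(z)|$ over the marked points $z\in U$. Then $W(S)=N$, and invariance gives $\EE W(\cC(R))=R^2\,\EE N/n$.

Take $R=n^{1/3}$. Call a cell \emph{exceptional} if it meets $\cC(R)$ and is not calm, or if it is one of the $O(R)$ cells within distance $5$ of $\partial\cC(R)$. Consider a cycle that has a marked point in $\cC(R)$ and whose arcs meet no exceptional cell. By Lemma \ref{lem:stable} it persists as a cycle of $\tilde F$ lying in the cap. Since any cycle contributes at most $1$ to $W$,
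\[
W(\cC(R))\le\tilde W(\cC(R))+\sum_{Q_j\text{ exceptional}}K_j .
\]
By Lemmas \ref{lem:local}(c) and \ref{lem:couple}, the last sum has expectation $O(R+R^2\delta L^4)$. Divide by $R^2$, and repeat the argument with the two degrees exchanged. We obtain
\begin{equation}\label{eq:meancauchy}
\big|\EE N/n-\EE\tilde N/\tilde n\big|\lesssim n^{-1/3}L^5 .
\end{equation}

\subsection{The variance}
Choose $m=2^\ell\asymp n^{2/13}$ and $R=20mL$. Define $W_m$ like $W$, but counting only marked points with $|\gamma(z)|\le m$, so that $W_m(S)=N_\ell$. The signed measure $U\mapsto\Cov(W_m(U),N_\ell)$ is rotation invariant. Hence
\[
\Var N_\ell/n=\Cov\big(W_m(\cC(1)),N_\ell\big).
\]
With probability $1-O(n^{-49})$, we have $X\in\cE$ and no marked point lies within $n^{-100}$ of $\partial\cC(1)\cup\partial\cC(R)$. By Lemma \ref{lem:explore}(a), on this event $W_m(\cC(1))$ and $W_m(S\setminus\cC(R))$ agree with functions of two fixed disjoint sets of the $X_i$. Their covariance is therefore $O(n^{-47})$. Together with \eqref{eq:vartrunc}, this gives
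\begin{equation}\label{eq:varlocal}
\Var N/n=\Cov\big(W_m(\cC(1)),W_m(\cC(R))\big)+O(m^{-1/2}L^6).
\end{equation}
The same formula holds in degree $\tilde n$, with the same $m$ and $R$.

Now consider the following event:
\begin{itemize}
\item (E1) and (E3) hold for $F$;
\item all cells meeting $\cC(3R)$ are calm and satisfy $M_j(G)\le\delta$;
\item $F_0$ has length greater than $2\delta$ on the circles $\partial\cC(1)$ and $\partial\cC(R)$.
\end{itemize}
A net of mesh $\delta/L$ on the two circles shows that the last condition fails with probability $O((RL/\delta)\delta^2)$. By Lemma \ref{lem:couple}, the whole event has probability $1-O(R^2\delta L^3)$.

On this event no zero of $F_0+sG_0$ lies on either circle. By Lemma \ref{lem:stable}, the marked points of $F$ and $\tilde F$ in each of the two caps correspond bijectively. The first $m$ arcs issuing from each of them stay in $\cC(2R)$ and persist. So the pair $(W_m(\cC(1)),W_m(\cC(R)))$ is the same for both degrees.

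Outside an event of probability $O(n^{-49})$, the two entries of the pair are $O(L)$ and $O(R^2L)$ in both degrees, and they are always $O(n)$. The two covariances in \eqref{eq:varlocal} therefore differ by $O(R^4\delta L^5)=O(m^6L^{12}/n)$. With our choice of $m$,
\begin{equation}\label{eq:varcauchy}
\big|\Var N/n-\Var\tilde N/\tilde n\big|\lesssim n^{-1/13}L^{12}.
\end{equation}

\subsection{End of the proof of Theorem \ref{thm:moments}}
Sum \eqref{eq:meancauchy} and \eqref{eq:varcauchy} over successive doublings of the degree. This shows that $\EE N/n$ and $\Var N/n$ converge, to limits $\kappa$ and $\sigma^2$, at the stated rates. If $\sigma$ were zero we would have $\Var N\lesssim n^{12/13}L^{12}$, contradicting Proposition \ref{prop:large}.

Finally, in Lemma \ref{lem:switch} the variable $q(0)$ is independent of $F^\circ$. So each disk $U_x$ contains a cycle of length $2$ with probability at least $c$. Taking $cn$ disjoint disks, we get $\EE N\ge cn$ and
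\[
\EE(n-N)=\EE\sum_\gamma(|\gamma|-1)\ge cn .
\]
Thus $0<\kappa<1$. \qed

\end{document}
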